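\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathfrak{H}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Cumulant Formula\\[1mm] on the Wiener Space}\\~\\
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:} Nourdin and Peccati (2010) proved that the cumulants of a functional $F$ of a Gaussian field satisfy $\kappa_{s+1}(F)=s!\,E[\Gamma_s(F)]$, where the $\Gamma_s(F)$ are obtained by iterating Malliavin operators. We derive this formula in a few lines, by expanding the logarithmic derivative of the characteristic function of $F$ in two ways. The argument needs no relation between moments and cumulants, no chain rule for powers, and no induction on the order of the cumulant. We also show that the first of the two original assumptions can be reduced to $F\in\DD^{1,2}$.}

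\section{Introduction}

The {\sl cumulants} of a functional of a Gaussian field were traditionally computed by summing over diagrams. In \cite{NP}, Nourdin and Peccati showed that {\sl Malliavin calculus} can take over this task. Set $\Gamma_0(F)=F$ and $\Gamma_{j+1}(F)=\langle DF,-DL^{-1}\Gamma_j(F)\rangle_\HH$ (the notation is recalled in Section \ref{S:Malliavin}). Their main result \cite[Theorem 4.3]{NP} states that, if $m\geq 2$ and
\begin{itemize}
\item[(i)] $F\in L^{4m-4}(\Omega)\cap\DD^{1,4}$,
\item[(ii)] $\Gamma_j(F)\in L^2(\Omega)$ for all $j\leq m-1$,
\end{itemize}
then
\begin{equation}\label{formula}
\kappa_{s+1}(F)=s!\,E[\Gamma_s(F)],\qquad s=0,\ldots,m.
\end{equation}

This identity has become a standard tool (see \cite[Chapter 8]{NPbook}). In \cite{NP} it is combined with the product formula to compute cumulants on a fixed Wiener chaos; in \cite{BBNP} it leads to optimal Berry--Esseen rates; in \cite{TY} and \cite{ENP} it enters asymptotic expansions of densities. The proof in \cite{NP} is an induction on $s$. At each step the moment $E[F^{s+1}]$ is expanded twice: once through a binomial recursion linking moments and cumulants, and once through successive integrations by parts against decreasing powers of $F$. The induction hypothesis then matches all the terms but one. Since powers have unbounded derivatives, the chain rule must first be extended to them, and this is the reason for assumption (i). The multivariate treatment in \cite[Section 4]{NN} follows the same scheme, as do all the proofs of (\ref{formula}) that we know of.

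The aim of this note is to give a direct proof. We integrate by parts against the {\sl normalized exponential} $e^{itF}/E[e^{itF}]$. This test function is bounded, differentiation only multiplies it by $it$, and its mean is one. As a result, no moment of $F$ ever appears: the terms telescope into a power expansion with coefficients $E[\Gamma_s(F)]$, and the function being expanded is the one whose Taylor coefficients define the cumulants. We obtain (\ref{formula}) with (i) weakened to $F\in L^{m+1}(\Omega)\cap\DD^{1,2}$ (Theorem \ref{T:main}). A separate argument shows that even this moment condition follows from (ii).

The ingredients have the following history. The integration by parts formula of Lemma \ref{L:ibp}, which we reprove, goes back to \cite{NPstein} and is also the basis of \cite{NP}. Nualart and Ortiz-Latorre \cite{NO} used Malliavin integration by parts against $e^{itF}$ to obtain a differential equation for the characteristic function, in the spirit of Tikhomirov \cite{Tik}. The iterated form of this computation is the closest earlier work. For centered and more integrable $F$, the first equality in (\ref{expansion}) below is a special case of Tudor and Yoshida \cite[Lemma 2]{TY}, and of the Barbour-type expansion in \cite[Section 3.3]{BBNP} (see also \cite{Barbour}). Both \cite{TY} and \cite{BBNP} import (\ref{formula}) as a known theorem in order to interpret the coefficients. Our contribution is to reverse this order: once divided by the characteristic function, the expansion identifies its own coefficients, and thereby proves (\ref{formula}).

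\smallskip

The plan is as follows. Section \ref{S:tilt} restates the definition of cumulants in terms of tilted expectations. Section \ref{S:Malliavin} recalls two textbook facts of Malliavin calculus and deduces the integration by parts formula. Section \ref{S:main} contains the main theorem. Section \ref{S:moments}, which is not needed to recover the result of \cite{NP}, removes the moment condition.

\smallskip

All random variables live on one probability space $(\Omega,\mathcal F,P)$, and the elements of $L^p(\Omega)$ are real-valued.

\section{Cumulants and tilted expectations}\label{S:tilt}

Let $m\geq1$ and $F\in L^{m+1}(\Omega)$. The characteristic function $\phi(t)=E[e^{itF}]$ is of class $C^{m+1}$, with $\phi(0)=1$ and $\phi'(t)=iE[e^{itF}F]$. Throughout, $t$ ranges over an open interval containing $0$ on which ${\rm Re}\,\phi>0$. The principal logarithm $\log\phi$ is of class $C^{m+1}$ on this interval.

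\begin{definition}
For $j=1,\ldots,m+1$, the $j$th {\sl cumulant} of $F$ is
\[
\kappa_j(F)=(-i)^j(\log\phi)^{(j)}(0).
\]
The {\sl tilted expectation} of $G\in L^1(\Omega)$ is
\[
E_t[G]=\frac{E[e^{itF}G]}{\phi(t)}.
\]
\end{definition}

By dominated convergence, $E_t[G]\to E[G]$ as $t\to0$. Moreover $E_t[F]=-i(\log\phi)'(t)$, so that Taylor's formula for this $C^m$ function reads
\begin{equation}\label{taylor}
E_t[F]=\sum_{s=0}^m\frac{\kappa_{s+1}(F)}{s!}\,(it)^s+o(t^m),\qquad t\to0.
\end{equation}
Nothing else about cumulants will be used.

\section{Malliavin operators and integration by parts}\label{S:Malliavin}

Let $X=\{X(h):h\in\HH\}$ be an {\sl isonormal Gaussian process} over a real separable Hilbert space $\HH$, with $\mathcal F=\sigma(X)$. The space $L^2(\Omega)$ is the orthogonal sum of the Wiener chaoses of $X$. We write $J_q$, $q\geq 0$, for the corresponding projections, so that $J_0G=E[G]$. We denote by $D$ the {\sl Malliavin derivative} and by $\DD^{1,p}$ its domain in $L^p(\Omega)$. We rely on the following two facts, which are Propositions 1.2.2 and 1.2.3 in \cite{Nualart}.
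\begin{itemize}
\item[(a)] A variable $U\in L^2(\Omega)$ is in $\DD^{1,2}$ if and only if $\sum_{q\geq1}qE[(J_qU)^2]<\infty$, and this sum then equals $E\|DU\|_\HH^2$. By polarization,
\[
E\langle DU,DV\rangle_\HH=\sum_{q\geq1}q\,E[J_qU\,J_qV],\qquad U,V\in\DD^{1,2}.
\]
\item[(b)] If $F\in\DD^{1,2}$ and $f:\R\to\R$ is $C^1$ with bounded derivative, then $f(F)\in\DD^{1,2}$ and $Df(F)=f'(F)DF$.
\end{itemize}

The {\sl pseudo-inverse} of the Ornstein--Uhlenbeck generator acts on $G\in L^2(\Omega)$ by $L^{-1}G=-\sum_{q\geq1}q^{-1}J_qG$. By (a), $L^{-1}G\in\DD^{1,2}$. Hence, for $F\in\DD^{1,2}$, the Cauchy--Schwarz inequality shows that
\[
T_FG:=\langle DF,-DL^{-1}G\rangle_\HH
\]
belongs to $L^1(\Omega)$.

\begin{lemma}\label{L:ibp}
Let $F\in\DD^{1,2}$ and $G\in L^2(\Omega)$, and let $f:\R\to\mathbb C$ be $C^1$ with bounded derivative. Then
\[
E[f(F)G]=E[f(F)]\,E[G]+E[f'(F)\,T_FG].
\]
\end{lemma}

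\begin{proof}
By linearity we may take $f$ real. Using (b), and then (a) with $U=f(F)$ and $V=-L^{-1}G$, we get
\[
E[f'(F)\,T_FG]=E\langle DU,DV\rangle_\HH=\sum_{q\geq1}E[J_qU\,J_qG]=E[UG]-E[U]E[G].\qedhere
\]
\end{proof}

\section{The formula for cumulants}\label{S:main}

\begin{definition}[See \cite{NP}]
For $F\in\DD^{1,2}$, set $\Gamma_0(F)=F$. Whenever $\Gamma_j(F)$ is defined and square-integrable, set $\Gamma_{j+1}(F)=T_F\Gamma_j(F)\in L^1(\Omega)$. We abbreviate $\Gamma_j=\Gamma_j(F)$.
\end{definition}

\begin{theorem}\label{T:main}
Let $m\geq1$ and $F\in L^{m+1}(\Omega)\cap\DD^{1,2}$, and assume that $\Gamma_0,\ldots,\Gamma_{m-1}\in L^2(\Omega)$. Then $\kappa_{s+1}(F)=s!\,E[\Gamma_s]$ for $s=0,\ldots,m$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{L:ibp} to $f(x)=e^{itx}$ and $G=\Gamma_s$, and divide by $\phi(t)$:
\[
E_t[\Gamma_s]=E[\Gamma_s]+it\,E_t[\Gamma_{s+1}],\qquad s=0,\ldots,m-1.
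\]
Multiply by $(it)^s$ and sum over $s$. The tilted terms telescope, and $E_t[\Gamma_m]\to E[\Gamma_m]$ as $t\to0$ because $\Gamma_m\in L^1(\Omega)$. Thus
\begin{equation}\label{expansion}
E_t[F]=\sum_{s=0}^{m-1}E[\Gamma_s]\,(it)^s+(it)^mE_t[\Gamma_m]=\sum_{s=0}^{m}E[\Gamma_s]\,(it)^s+o(t^m).
\end{equation}
The coefficients of an expansion up to $o(t^m)$ are unique, so they coincide with those of (\ref{taylor}).
\end{proof}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{T:main} contains \cite[Theorem 4.3]{NP} in full. Indeed, $\DD^{1,4}\subset\DD^{1,2}$ and $4m-4\geq m+1$ for $m\geq2$, so our assumptions follow from (i) and (ii).
\item The proof explains the factor $s!$ in (\ref{formula}): the same function $E_t[F]$ is expanded as a Taylor series in (\ref{taylor}) and as a geometric series in the operator $itT_F$ in (\ref{expansion}). For instance, let $F=N^2-1$ with $N=X(h)$ and $\|h\|_\HH=1$. Then $\Gamma_s=2^sN^2$ for $s\geq1$ and $E_t[F]=2it/(1-2it)$, in agreement with $\kappa_{s+1}(F)=2^ss!$.
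\end{enumerate}
\end{remark}

\section{Removing the moment condition}\label{S:moments}

The assumption $F\in L^{m+1}(\Omega)$ served only to define the cumulants and to write (\ref{taylor}). We close by showing that it holds automatically.

\begin{prop}\label{P:moments}
Let $m\geq1$ and $F\in\DD^{1,2}$, and assume that $\Gamma_0,\ldots,\Gamma_{m-1}\in L^2(\Omega)$. Then $F\in L^{m+1}(\Omega)$. Consequently, (\ref{formula}) holds for every $F\in\DD^{1,2}$ satisfying {\rm (ii)}.
\end{prop}

\begin{proof}
The case $m=1$ is trivial, so by induction we may assume that $F\in L^m(\Omega)$. For $f\in C_c^\infty(\R)$, apply Lemma \ref{L:ibp} to $f^{(s)}$ and $G=\Gamma_s$, and sum over $s=0,\ldots,m-1$:
\begin{equation}\label{general}
E[Ff(F)]=\sum_{s=0}^{m-1}E[\Gamma_s]\,E[f^{(s)}(F)]+E[f^{(m)}(F)\,\Gamma_m].
\end{equation}
Let $w(x)=\sqrt{1+x^2}$, choose $\chi\in C_c^\infty(\R)$ with $\chi\geq0$ and $\chi(0)=1$, and set
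\[
f_n(x)=x\,w(x)^{m-1}\chi(x/n),\qquad n\geq1.
\]
The $k$th derivative of $x\,w(x)^{m-1}$ is $O(w^{m-k})$. The $k$th derivative of $\chi(x/n)$ is $O(w^{-k})$ uniformly in $n$, since it is $O(n^{-k})$ and $w=O(n)$ on its support. By the Leibniz rule, $|f_n^{(s)}|\leq Cw^{m-s}$ for $0\leq s\leq m$, with $C$ independent of $n$. As $F\in L^m(\Omega)$ and $\Gamma_m\in L^1(\Omega)$, identity (\ref{general}) gives $\sup_nE[Ff_n(F)]<\infty$. Finally,
\[
0\leq Ff_n(F)\longrightarrow F^2w(F)^{m-1}\geq|F|^{m+1},
\]
and Fatou's lemma yields $F\in L^{m+1}(\Omega)$. The last assertion follows from Theorem \ref{T:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barbour} A.D. Barbour (1986). Asymptotic expansions based on smooth functions in the central limit theorem. {\it Probab. Theory Related Fields} {\bf 72}, 289--303.

\bibitem{BBNP} H. Bierm\'e, A. Bonami, I. Nourdin and G. Peccati (2012). Optimal Berry-Esseen rates on the Wiener space: the barrier of third and fourth cumulants. {\it ALEA} {\bf 9}, 473--500. arXiv:1109.1546.

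\bibitem{ENP} M. Ebina, I. Nourdin and G. Peccati (2025). Optimal local central limit theorems on Wiener chaos. arXiv:2511.21496.

\bibitem{NN} S. Noreddine and I. Nourdin (2011). On the Gaussian approximation of vector-valued multiple integrals. {\it J. Multivariate Anal.} {\bf 102}, 1008--1017. arXiv:1009.1310.

\bibitem{NPstein} I. Nourdin and G. Peccati (2009). Stein's method on Wiener chaos. {\it Probab. Theory Related Fields} {\bf 145}, 75--118.

\bibitem{NP} I. Nourdin and G. Peccati (2010). Cumulants on the Wiener space. {\it J. Funct. Anal.} {\bf 258}, 3775--3791. arXiv:0910.1996.

\bibitem{NPbook} I. Nourdin and G. Peccati (2012). {\it Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}. Cambridge University Press.

\bibitem{Nualart} D. Nualart (2006). {\it The Malliavin Calculus and Related Topics}, 2nd edition. Springer.

\bibitem{NO} D. Nualart and S. Ortiz-Latorre (2008). Central limit theorems for multiple stochastic integrals and Malliavin calculus. {\it Stochastic Process. Appl.} {\bf 118}, 614--628.

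\bibitem{Tik} A.N. Tikhomirov (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. {\it Theory Probab. Appl.} {\bf 25}, 790--809.

\bibitem{TY} C.A. Tudor and N. Yoshida (2019). High order asymptotic expansion for Wiener functionals. arXiv:1909.09019.

\end{thebibliography}

\end{document}
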